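\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nbar}{\overline{\mathbb N}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}

\title{Deciding comparability in the graph monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the infinite cyclic group generated by $x$ and let $M_E^\Gamma$ be the graph $\Gamma$-monoid of a directed graph $E$. An element $a$ is comparable if $a\geq x^na$ for some $n>0$. Hazrat and Va\v s characterized such elements by the existence of a suitable rewriting of $a$. We replace this unbounded search by an explicit test, valid for every graph, which uses the numbers of paths leaving $a$. The same numbers determine all sufficiently large $n$ with $a\geq x^na$.

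If $E$ has finitely many vertices, the test runs in polynomial time, although deciding whether $a\geq xa$ is coNP-hard. We also characterize the graphs for which every element of $M_E^\Gamma$ is comparable, and we show that an earlier condition for this property is neither necessary nor sufficient.
\end{abstract}

\maketitle

\section{Introduction}

The finitely generated projective modules over the Leavitt path algebra $L_K(E)$ of a graph $E$ are described by a commutative monoid which can be presented in terms of $E$ alone (\cite{AMP} for row-finite graphs, \cite{AG} in general). The graded projective modules are described by a finer object, the graph $\Gamma$-monoid or talented monoid $M_E^\Gamma$ (\cite{AHLS,HL}). Here $\Gamma=\langle x\rangle$ is infinite cyclic, and the basic relation
\[[v]=\sum_{e\in\so^{-1}(v)}x[\ra(e)]\]
records one step along the edges as multiplication by $x$. Much of the interest in $M_E^\Gamma$ came from the Graded Classification Conjecture of \cite{H}, which Bilich and Dor-On have recently disproved in \cite{BD}. The question of what the order and the action on $M_E^\Gamma$ say about $E$ does not depend on that conjecture, and it is our subject.

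The inequality $a<x^na$ never holds for $n>0$ (\cite{HL,HV}). So an element $a$ is either \emph{comparable}, meaning that $a\geq x^na$ for some $n>0$, or it is incomparable with all of its proper shifts. We call such an $n$ an \emph{exponent} of $a$.

The main theorem of Hazrat and Va\v s, \cite[Theorem 4.19]{HV}, states that a nonzero $a$ is comparable exactly when the defining relations rewrite it into a stationary element, that is, an element $b$ which can be rewritten further into $x^nb+c$ for some $n>0$. They also express both rewritings by systems of paths and partitions. This certifies comparability when it holds. However, there is no bound on $b$, $n$ or the paths, so the theorem gives no terminating test, even for a finite graph. Other work, such as \cite{CGH,HLM}, uses the order and the action to detect cycles and their exits in graphs and higher-rank graphs. We know of no later improvement of the criterion for a given element.

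We obtain a criterion with no search in it. In Section \ref{sec_count}, we attach to $a$ a function $L_a$ which counts the paths leaving $a$ and meeting a cycle, with lengths taken modulo the length of that cycle. In Section \ref{sec_main}, we subtract $a$ from $L_a$ by an explicit recursion and call the negative values \emph{deficits}. Our main result, Theorem \ref{main}, states that $a$ is comparable if and only if it has finitely many deficits and all of them occur at regular vertices. It also identifies the greatest common divisor of the exponents. For row-finite graphs, Theorem \ref{rowfinite} gives a version which does not mention cycles at all.

In Section \ref{sec_all}, we characterize the graphs for which every element is comparable. A characterization is stated in \cite[Theorem 4.21]{HV}, but Example \ref{counter} shows that its graph condition is neither necessary nor sufficient. In Section \ref{sec_complexity}, we turn the main theorem into an algorithm. The table below collects the results.

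\begin{center}
\begin{tabular}{|l|l|l|}\hline
{\bf Question} & {\bf Graphs} & {\bf Answer}\\ \hline\hline
Is $a$ comparable? & all & Deficit test (Theorem \ref{main})\\ \hline
Which large $n$ are exponents? & all & The periods of $L_a$ (Theorem \ref{main})\\ \hline
Is every element comparable? & all & Theorem \ref{all}\\ \hline
Is $a$ comparable? & $E^0$ finite & Polynomial time (Theorem \ref{poly})\\ \hline
Is $a\geq xa$? & finite & coNP-hard (Theorem \ref{hard})\\ \hline
\end{tabular}
\end{center}

Several of our tools have well-known sources. Separating the paths which meet cycles from the others parallels the core and exit parts of \cite{HV}. Approximation by finite subgraphs is used in \cite{AG}, and Lemma \ref{counting} is a form of the usual description of the order in a direct limit. Inserting cycles into paths is the pumping argument of automata theory, and limits along $k!$ are the $\omega$-powers of finite semigroup theory (see \cite{Al}). The two-cycle pattern of Lemma \ref{cycles} resembles the ambiguity criteria in \cite{WS}. The coding by primes in Theorem \ref{hard} is due to Stockmeyer and Meyer \cite{SM}.

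The statements of \cite{HV} are quoted and numbered as in its arXiv version; the journal version may differ.

\section{Prerequisites, notation and preliminaries}

We write $\mathbb N=\{0,1,\ldots\}$ and $\Nbar=\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. Infinite sets have size $\infty$.

\subsection{Graphs}
Throughout, $E$ is a directed graph with vertices $E^0$, edges $E^1$, and source and range maps $\so$ and $\ra$. A vertex is \emph{regular} if it emits a finite, nonzero number of edges. Otherwise it is \emph{singular}, so it is a sink or an infinite emitter. Paths are finite unless stated otherwise, vertices are the trivial paths, and $|p|$ is the length of $p$. A \emph{cycle} is a nontrivial closed path whose edges have distinct sources. Two cycles are \emph{different} if their edge sets differ, in which case each has an edge which is not on the other.

\subsection{The graph \texorpdfstring{$\Gamma$}{Gamma}-monoid}
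We follow the presentation of \cite{HV}. The \emph{generators} are the vertices and the \emph{improper vertices} $q_Z^v$, where $v$ is an infinite emitter and $Z\subseteq\so^{-1}(v)$ is finite and nonempty. Put $q^v_\emptyset=v$ for every vertex $v$. If $g=q_Z^v$, write $\so(g)=v$ and $Z(g)=Z$.

Let $F_E^\Gamma$ be the free commutative monoid on the \emph{monomials} $x^mg$, where $g$ is a generator and $m\in\Zset$ is the \emph{degree}. Then $M_E^\Gamma$ is the quotient of $F_E^\Gamma$ by the congruence $\sim$ generated by the moves
\[x^mv\to\sum_{e\in\so^{-1}(v)}x^{m+1}\ra(e),\qquad
x^mq^v_Z\to x^mq^v_{Z'}+\sum_{e\in Z'-Z}x^{m+1}\ra(e).\]
In the first move, $v$ is regular. In the second, $v$ is an infinite emitter and $Z\subsetneq Z'$ are finite subsets of $\so^{-1}(v)$, with $Z$ possibly empty. The class of $a$ is $[a]$, and $b\precsim a$ means that $b+c\sim a$ for some $c$.

The monoid $M_E^\Gamma$ is cancellative (\cite[Corollary 5.8]{AHLS}, \cite[Proposition 4.1]{HV}). So it embeds in its Grothendieck group $G_E^\Gamma$, and $b\precsim a$ if and only if $[a]-[b]\in M_E^\Gamma$.

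An \emph{exponent} of $a\in F_E^\Gamma$ is a positive integer $n$ with $x^na\precsim a$, and $a$ is \emph{comparable} if it has an exponent. A sum of exponents of $a$ is an exponent of $a$. By taking a common multiple of exponents, we see that sums of shifts of comparable elements are comparable.

\section{Counting paths}\label{sec_count}

\subsection{The paths of an element}
For a generator $g$, a \emph{$g$-path} is a path with source $\so(g)$ whose first edge, if there is one, is not in $Z(g)$.

Let $a=\sum_{i=1}^kx^{m_i}g_i$, with repetitions allowed. Put $Z(a)=\bigcup_iZ(g_i)$ and, if $a\neq0$, let $m_a^-$ and $m_a^+$ be the least and the greatest $m_i$. An \emph{$a$-path} is $\pi=(i,p)$ where $p$ is a $g_i$-path. It has range $\ra(p)$ and degree $\deg\pi=m_i+|p|$, and it \emph{ends at} $(\ra(p),\deg\pi)$. Infinite $a$-paths are defined in the same way. We call $(w,t)\in E^0\times\Zset$ a \emph{pair} with vertex $w$ and \emph{time} $t$.

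For $X\subseteq E^1$, a path is \emph{in $X$} if all its edges are. Let $N_a^X(w,t)$ be the number of $a$-paths in $X$ which end at $(w,t)$, and let $N_a=N_a^{E^1}$. Define
\[a(w,t)=\#\{i\mid \so(g_i)=w,\ m_i=t\}-\#\{(i,e)\mid e\in Z(g_i),\ \ra(e)=w,\ m_i+1=t\}.\]
Then $[a]=\sum_{w,t}a(w,t)x^t[w]$ in $G_E^\Gamma$, and $a(w,t)=0$ unless $m_a^-\leq t\leq m_a^++1$. Sorting paths by their last edge gives
\begin{equation}\label{rec}
N_a^X(w,t)=a(w,t)+\sum_{e\in X,\ \ra(e)=w}N_a^X(\so(e),t-1)\qquad\text{if }X\supseteq Z(a).
\end{equation}
We say that $X$ \emph{exhausts} $w$ if $w$ is regular and $\so^{-1}(w)\subseteq X$.

\begin{lemma}[The Counting Lemma]\label{counting}
Let $a,b\in F_E^\Gamma$.
\begin{enumerate}[\upshape(1)]
\item If $X\supseteq Z(a)$ is finite and $T$ exceeds all degrees in $a$, then $\sum_wN_a^X(w,T)x^Tw\precsim a$.
\item Let $X\supseteq Z(a)\cup Z(b)$ be finite. If $N_a^X<N_b^X$ at only finitely many pairs and $X$ exhausts the vertices of these pairs, then $b\precsim a$.
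\item If $b\precsim a$, there are a finite set $X_0$ and an integer $t_0$ such that $N_b^X(w,t)\leq N_a^X(w,t)$ for all $X\supseteq X_0$, whenever $w$ is singular or $t\geq t_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $X$, let $w_X=[w]-\sum_{e\in X\cap\so^{-1}(w)}x[\ra(e)]$. The defining moves show that $w_X\in M_E^\Gamma$, and that $w_X=0$ if $X$ exhausts $w$. Multiply \eqref{rec} by $x^t[w]$ and sum over all $w$ and all $t\leq T$. We obtain
\[[a]=\sum_{t<T}\sum_wN_a^X(w,t)x^tw_X+\sum_wN_a^X(w,T)x^T[w],\]
where only finitely many terms are nonzero. This shows (1).

For (2), take $T$ larger than all degrees in $a$ and $b$ and than the times of the exceptional pairs. Subtract the identity for $b$ from the identity for $a$. Every negative coefficient multiplies an element $w_X$ which is zero, so $[a]-[b]\in M_E^\Gamma$.

For (3), choose a finite chain of moves and inverse moves from $a$ to some $b+c$. Let $X_0$ contain all edges used in these moves, let $t_0$ exceed the degrees of all monomials to which they are applied, and let $X\supseteq X_0$. A move of the second kind does not change $N^X$, because a $q_Z^v$-path is either a $q_{Z'}^v$-path or begins with an edge of $Z'-Z$. A move of the first kind, applied to $x^mv$, only removes the trivial path ending at $(v,m)$, and here $v$ is regular and $m<t_0$. So $N_a^X=N_b^X+N_c^X$ at all the required pairs.
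\end{proof}

\subsection{The limit count}
A generator $g$ is \emph{on a cycle} if some cycle based at $\so(g)$ is a $g$-path. Equivalently, there is a nontrivial closed $g$-path. For each such $g$, fix such a cycle $c_g$.

An $a$-path $(i,p)$ \emph{meets} a cycle $c$ if $c$ passes through the range of an edge of $p$, or if $c$ can be based so that it is a $g_i$-path. In either case, copies of $c$ can be inserted into $p$ to produce new $a$-paths. An $a$-path is \emph{transient} if it meets no cycle. A transient path repeats no vertex.

Let $\pi=(i,p)$ be non-transient. We write $p=\alpha\beta$ and define the \emph{entry} $h$ of $\pi$ as follows. If $g_i$ is on a cycle, then $\alpha$ is trivial and $h=g_i$. Otherwise, $\alpha$ is the shortest nontrivial prefix of $p$ whose range is on a cycle, and $h=\ra(\alpha)$. Put
\[\ell(\pi)=|c_h|\qquad\text{and}\qquad\varphi(\pi)=(i,\alpha c_h\beta).\]
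The map $\varphi$ is an injection of the set of non-transient $a$-paths into itself. It preserves $\alpha$, the entry and the range, and it raises the degree by $\ell(\pi)$. A non-transient $a$-path is \emph{reduced} if it is not in the image of $\varphi$. Thus, each non-transient $a$-path is $\varphi^j(\pi)$ for a unique $j\geq0$ and a unique reduced $\pi$.

\begin{definition}
Let $L_a^X(w,t)\in\Nbar$ be the number of reduced $a$-paths $\pi$ in $X$ which have range $w$ and satisfy $\deg\pi\equiv t\pmod{\ell(\pi)}$. The \emph{limit count} of $a$ is $L_a=L_a^{E^1}$.
\end{definition}

A set $X\subseteq E^1$ is \emph{$a$-closed} if it is finite, contains $Z(a)$, and contains the edges of $c_h$ for every entry $h$ of an $a$-path in $X$. There are only finitely many such entries. A \emph{modulus} for $X$ is a positive common multiple of their lengths $|c_h|$.

If $X$ is $a$-closed or $X=E^1$, then $\pi$ is in $X$ if and only if $\varphi(\pi)$ is. Hence
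\begin{equation}\label{split}
\begin{split}
N_a^X(w,t)={}&\#\{\text{transient $a$-paths in $X$ ending at }(w,t)\}\\
&+\#\{\text{paths $\pi$ counted by $L_a^X(w,t)$ with }\deg\pi\leq t\}.
\end{split}
\end{equation}

\begin{lemma}\label{limit}
Let $a\in F_E^\Gamma-\{0\}$.
\begin{enumerate}[\upshape(1)]
\item Every finite set of edges lies in an $a$-closed set. Hence, $L_a$ is the supremum of the increasing family $L_a^X$, where $X$ is $a$-closed.
\item If $X$ is $a$-closed with modulus $P$, then
\[L_a^X(w,t)=L_a^X(w,t+P)=\lim_{j\to\infty}N_a^X(w,t+jP).\]
\item If $X$ is $a$-closed or $X=E^1$, then $L_a^X(w,t)=\sum_{e\in X,\,\ra(e)=w}L_a^X(\so(e),t-1)$.
\item The function $L_a$ does not depend on the choice of the cycles $c_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
No edge of the prefix $\alpha$ above lies on a cycle. For the first edge, this is because $g_i$ is not on a cycle. For the other edges, it is because their sources are not on cycles. So adding edges which lie on cycles to a set $X$ creates no new entries. To show (1), first add $Z(a)$ to the given set, and then add the cycles $c_h$ for the finitely many entries.

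A finite set $X$ contains only finitely many transient $a$-paths, so (2) follows from \eqref{split}. For $a$-closed $X$, part (3) follows from \eqref{rec} and (2). Taking suprema gives it for $X=E^1$. Finally, the proof of (1) produces arbitrarily large sets which are $a$-closed for two given choices of cycles. For such sets, the limit in (2) is the same for both choices, and (4) follows.
\end{proof}

\begin{lemma}\label{cycles}
Let $a\in F_E^\Gamma-\{0\}$ and let $(w,t)$ be a pair.
\begin{enumerate}[\upshape(1)]
\item $L_a(w,t)>0$ if and only if some $a$-path $\pi$ with range $w$ meets a cycle $c$ such that $\deg\pi\equiv t\pmod{|c|}$.
\item If an $a$-path $\pi$ with range $w$ meets different cycles $c$ and $c'$, and $\deg\pi\equiv t$ modulo $\gcd(|c|,|c'|)$, then $L_a^X(w,t)=\infty$ for all sufficiently large $a$-closed $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The direction $\Rightarrow$ of (1) holds by definition. For the other claims, let $X$ be $a$-closed and contain $\pi$ and the given cycles. Let $P$ be a modulus divisible by their lengths. In (1), inserting copies of $c$ gives an $a$-path in $X$ ending at $(w,t+jP)$ for each large $j$.

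In (2), the number of solutions $(y,y')\in\mathbb N^2$ of $y|c|+y'|c'|=t+jP-\deg\pi$ tends to infinity with $j$. For each solution, insert $y$ copies of $c$ and $y'$ copies of $c'$ into $\pi$. The resulting paths are distinct, since $y$ is determined by the number of occurrences of an edge of $c$ which is not on $c'$. In both cases, Lemma \ref{limit}(2) finishes the proof.
\end{proof}

\section{Characterization of comparable elements}\label{sec_main}

\subsection{Balances and deficits}
Informally, we place a supply on the vertices, let it travel along the edges, and pay for each monomial of an element as its degree is reached. A shortfall at a regular vertex can be passed on along the edges. A shortfall at a singular vertex cannot.

\begin{definition}\label{balance}
Let $b\in F_E^\Gamma-\{0\}$, $\tau<m_b^-$ and $\lambda\colon E^0\to\Nbar$. The \emph{balance of $b$ with supply $\lambda$ at time $\tau$} is given by $B(w,\tau)=\lambda(w)$ and
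\begin{equation}\label{bal}
B(w,t)=-b(w,t)+\sum_{\ra(e)=w}B^*(\so(e),t-1)\qquad\text{for }t>\tau.
\end{equation}
Here $B^*(u,s)=B(u,s)$ if $u$ is regular, and $B^*(u,s)=\max\{B(u,s),0\}$ if $u$ is singular. A \emph{deficit} is a pair at which $B<0$. It is \emph{singular} if its vertex is. The supply $\lambda$ \emph{covers} $b$ if there are finitely many deficits and none is singular.
\end{definition}

By induction, there are finitely many deficits at each time. Indeed, the negative terms of the sums in \eqref{bal} then come from the edges emitted by finitely many regular vertices. This also shows that the sums are well defined in $\Zset\cup\{\infty\}$.

We approximate $B$ using finite sets of edges. Let $(X_i,\lambda_i)$ be an increasing family indexed by a directed set, where the $X_i\supseteq Z(b)$ are finite, $\bigcup_iX_i=E^1$ and $\sup_i\lambda_i=\lambda$. Define $B_i(w,\tau)=\lambda_i(w)$ and
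\[B_i(w,t)=-b(w,t)+\sum_{e\in X_i,\ \ra(e)=w}B_i(\so(e),t-1)\qquad\text{for }t>\tau.\]

\begin{lemma}\label{approx}
Let $t\geq\tau$ and assume that there is no singular deficit before time $t$. Then there is $i_t$ such that, for $i\geq i_t$, the functions $B_i(\cdot,t)$ increase with $i$, have supremum $B(\cdot,t)$, and are negative at exactly the same vertices as $B(\cdot,t)$.
\end{lemma}
\begin{proof}
The claim is clear for $t=\tau$. Assume it for $t-1$, and note that $B^*=B$ at time $t-1$. Let $Y$ be the finite set of edges emitted by the vertices of the deficits at that time. Consider the indices $i\geq i_{t-1}$ with $Y\subseteq X_i$.

In the sum defining $B_i(w,t)$, the negative terms are exactly those indexed by edges of $Y$. All terms increase with $i$, and a term which appears when $X_i$ grows is nonnegative. So $B_i(w,t)$ increases, and its supremum is $B(w,t)$ by monotone convergence. In particular, $B_i(w,t)<0$ whenever $B(w,t)<0$.

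Conversely, $B_i(w,t)<0$ is possible only if $w\in\ra(Y)$ or $b(w,t)>0$. For each of these finitely many $w$, if $B(w,t)\geq0$ then $B_i(w,t)\geq0$ for large $i$, since the values are integers or $\infty$. Choose $i_t$ accordingly.
\end{proof}

\begin{lemma}[The Covering Lemma]\label{covering}
If the supply $\lambda$ at time $\tau$ covers $b$, then $b\precsim\sum_w\kappa(w)x^\tau w$ for some finitely supported $\kappa\colon E^0\to\mathbb N$ with $\kappa\leq\lambda$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{approx} to the family of all $i=(X,\kappa)$, where $X\supseteq Z(b)$ is finite and $\kappa$ is as in the statement. If $c=\sum_w\kappa(w)x^\tau w$, then $B_i=N_c^X-N_b^X$ at all times $t\geq\tau$ by \eqref{rec}. Both counts vanish before time $\tau$.

Let $T>m_b^+$ be later than all deficits. Choose $i$ above $i_\tau,\ldots,i_T$ and such that $X$ exhausts the vertices of all deficits. Up to time $T$, the function $B_i$ is negative only at the deficits. It is nonnegative at time $T$, and it remains so because $b(w,t)=0$ for $t>T$. Thus, $b\precsim c$ by Lemma \ref{counting}(2).
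\end{proof}

\subsection{Characterization of comparability}
For $a\neq0$, the \emph{balance of $a$} is its balance with the supply $L_a(\cdot,\tau)$ at time $\tau=m_a^--1$. The \emph{deficits of $a$} are the deficits of this balance. By Lemma \ref{limit} and \eqref{rec}, the family $(X,L_a^X(\cdot,\tau))$, with $X$ $a$-closed, is as in Lemma \ref{approx}, and the corresponding approximations are
\begin{equation}\label{BX}
B_X=L_a^X-N_a^X.
\end{equation}
If $E$ is row-finite, then $N_a$ is finite and no singular vertex emits an edge, so the balance of $a$ is simply $L_a-N_a$.

\begin{theorem}\label{main}
Let $E$ be any graph, $a\in F_E^\Gamma-\{0\}$ and $\tau=m_a^--1$. The following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item The element $a$ is comparable.
\item The element $a$ has finitely many deficits and none of them is singular.
\item $a\precsim\sum_w\kappa(w)x^\tau w$ for some finitely supported $\kappa\colon E^0\to\mathbb N$ with $\kappa\leq L_a(\cdot,\tau)$.
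\end{enumerate}
If these conditions hold, the map $t\mapsto L_a(\cdot,t)$ is periodic. Its least period $d(a)$ divides every exponent of $a$, and every sufficiently large multiple of $d(a)$ is an exponent of $a$.
\end{theorem}

Two examples show how the test is used.

\begin{example}
\begin{enumerate}
\item Let $v$ emit a loop and one edge to a sink $w$, and let $a=\sum_ty_tx^tv+\sum_tz_tx^tw$. Then $L_a(v,t)=L_a(w,t)=\sum_sy_s$, while $N_a(v,t)=\sum_{s\leq t}y_s$ and $N_a(w,t)=z_t+\sum_{s<t}y_s$. So $a$ is comparable if and only if $z_t\leq\sum_{s\geq t}y_s$ for every $t$. This includes the elements $v+w$, $v+xw$ and $v+xv+xw$ of \cite[Example 4.8]{HV}. The first and the last are comparable and the second is not.

\item Let $v$ emit a loop and infinitely many edges to a sink $w$, and let $a=v+xw$. Then $L_a(v,t)=1$ and $L_a(w,t)=\infty$, so $N_a\leq L_a$ everywhere. However, $B(v,0)=0$ and so $B(w,1)=-1$. Thus, $a$ is not comparable. This shows that the recursion \eqref{bal} cannot be replaced by a comparison of $N_a$ and $L_a$ when there are infinite emitters.
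\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1) and let $n$ be an exponent, so that $a\precsim x^{-n}a$. By Lemma \ref{counting}(3), there are a finite set $X_0$ and an integer $t_0$ such that, for all $a$-closed $X\supseteq X_0$,
\begin{equation}\label{step}
N_a^X(w,t)\leq N_a^X(w,t+n)\qquad\text{if $w$ is singular or }t\geq t_0.
\end{equation}
Choose a modulus divisible by $n$. Iterating \eqref{step} and using Lemma \ref{limit}(2), we obtain
\begin{equation}\label{dom}
N_a^X(w,t)\leq L_a^X(w,t)\qquad\text{if $w$ is singular or }t\geq t_0.
\end{equation}
An earliest singular deficit would contradict \eqref{dom}, by Lemma \ref{approx} and \eqref{BX}. So there are no singular deficits, and Lemma \ref{approx} applies at all times. By \eqref{dom} again, there are no deficits from time $t_0$ on. There are finitely many at each time from $\tau$ to $t_0$, so (2) holds.

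The implication (2) $\Rightarrow$ (3) is Lemma \ref{covering}.

Next, we show the following statement for any $s\in\Zset$ and any finitely supported $\kappa\colon E^0\to\mathbb N$.
\begin{itemize}
\item[$(*)$] If $\kappa\leq L_a(\cdot,s)$, there is $P>0$ such that $\sum_w\kappa(w)x^sw\precsim x^{-jP}a$ for all large $j$.
\end{itemize}
By Lemma \ref{limit}(1), $\kappa\leq L_a^X(\cdot,s)$ for some $a$-closed $X$. If $P$ is a modulus for $X$, then $\kappa\leq N_a^X(\cdot,s+jP)$ for all large $j$ by Lemma \ref{limit}(2). Lemma \ref{counting}(1) gives $\sum_w\kappa(w)x^{s+jP}w\precsim a$, which is $(*)$. Taking $s=\tau$ shows (3) $\Rightarrow$ (1).

Finally, assume that the three conditions hold and let $n$ be an exponent. Let $X\supseteq X_0$ be $a$-closed with a modulus $P$ divisible by $n$. Using \eqref{step} at the times $t+jP$ and letting $j\to\infty$, we have $L_a^X(w,t)\leq L_a^X(w,t+n)$ for all $w$ and $t$. Since $L_a^X$ has period $P$, equality holds. So $n$ is a period of $L_a$, and the least period $d=d(a)$ divides $n$.

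If $\kappa$ is as in (3), then $\kappa\leq L_a(\cdot,\tau+d)$ and $x^da\precsim\sum_w\kappa(w)x^{\tau+d}w$. Applying $(*)$ with $s=\tau$ and with $s=\tau+d$, we find one $n>0$ such that both $a\precsim x^{-n}a$ and $x^da\precsim x^{-n}a$. So $n$ and $n+d$ are exponents. Their greatest common divisor is $d$, so every large multiple of $d$ is a sum of copies of them, and hence an exponent.
\end{proof}

The next lemma locates the deficits.

\begin{lemma}\label{deficits}
Let $a\in F_E^\Gamma-\{0\}$.
\begin{enumerate}[\upshape(1)]
\item If $a$ has no singular deficit before time $t$, then each deficit at time $t$ is the end of a transient $a$-path.
\item If $a$ has infinitely many deficits, there are an infinite path $e_1e_2\ldots$ and an integer $s$ such that $a(\so(e_1),s)>0$ and $(\so(e_{j+1}),s+j)$ is a deficit for every $j\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{approx}, \eqref{BX} and \eqref{split}. By \eqref{bal}, if $(w,t)$ is a deficit, then either $a(w,t)>0$, or $w$ receives an edge from a regular vertex $u$ such that $(u,t-1)$ is a deficit. So every deficit is reached from one of the finitely many pairs with $a(w,t)>0$ by a chain of deficits, each of which leads to finitely many others. Part (2) follows by K\"onig's Lemma.
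\end{proof}

\subsection{Row-finite graphs}
For row-finite graphs, comparability can be read from the numbers $N_a(w,t)$ one pair at a time, with no reference to cycles. Put
\[\Lambda_a(w,t)=\limsup_{k\to\infty}N_a(w,t+k!),\]
and call $(w,t)$ \emph{recurrent} if $N_a(w,t)\leq\Lambda_a(w,t)$. Lemma \ref{limit} gives $L_a\leq\Lambda_a$. The inequality can be strict, since an infinite graph may have arbitrarily long transient paths to $w$.

\begin{theorem}\label{rowfinite}
Let $E$ be row-finite and $a\in F_E^\Gamma-\{0\}$. The following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item The element $a$ is comparable.
\item There is $t_0$ such that $N_a(w,t)\leq L_a(w,t)$ whenever $w$ is a sink or $t\geq t_0$.
\item Every pair whose vertex is a sink is recurrent, and every infinite $a$-path has a finite prefix which ends at a recurrent pair.
\end{enumerate}
\end{theorem}
\begin{proof}
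The balance of $a$ is $L_a-N_a$, so (1) $\Leftrightarrow$ (2) by Theorem \ref{main}. The implication (2) $\Rightarrow$ (3) holds since $L_a\leq\Lambda_a$.

Assume (3). Call a finite or infinite $a$-path \emph{deficient} if all its finite prefixes end at deficits. As in the proof of Lemma \ref{deficits}(2), each deficit is the end of a deficient path. The finite deficient paths form a finitely branching forest with finitely many roots, so the infinite ones form a compact space. Let $U_w$ be the set of vertices from which there is a path to $w$.

We claim that if no infinite deficient path stays in $U_w$, then $\Lambda_a(w,t)=L_a(w,t)$ for all $t$. By K\"onig's Lemma, only finitely many deficits have their vertex in $U_w$. Choose $s>m_a^+$ later than all of them. As $N_a(\cdot,s)$ is finite and finitely supported, there is an $a$-closed $X$ with $N_a(u,s)\leq L_a^X(u,s)$ for all $u\in U_w$. For large $k$, the number $k!$ is a modulus for $X$, so
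\[N_a(u,s)\leq L_a^X(u,s-k!)\leq L_a(u,s-k!)\qquad\text{for all }u\in U_w.\]
After time $s$, the function $N_a$ satisfies the recursion of Lemma \ref{limit}(3), and on $U_w$ this recursion involves only $U_w$. Applying it $t+k!-s$ times to both sides gives $N_a(w,t+k!)\leq L_a(w,t)$ for large $k$. This proves the claim.

Suppose that there is an infinite deficient path. Consider the sets $U\subseteq E^0$ which contain the vertices of such a path and are such that $\ra(e)\in U$ implies $\so(e)\in U$. By compactness, the intersection of a chain of such sets is again such a set. By Zorn's Lemma, there is a minimal one, say $U$. Let $\xi$ be an infinite deficient path which stays in $U$, and let a prefix of $\xi$ end at $(w,t)$.

By \eqref{split}, a transient path ends at the deficit $(w,t)$, so $w$ is not on a cycle. Hence, the next vertex of $\xi$ is not in $U_w$, and $U_w\subsetneq U$. By minimality and the claim, $\Lambda_a(w,t)=L_a(w,t)<N_a(w,t)$. So no prefix of $\xi$ ends at a recurrent pair, which contradicts (3).

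Thus, there is no infinite deficient path. So there are finitely many deficits and, by the claim, $\Lambda_a=L_a$. The condition on sinks in (3) now gives (2).
\end{proof}

\section{Graphs for which every element is comparable}\label{sec_all}

\begin{theorem}\label{all}
The following conditions are equivalent for any graph $E$.
\begin{enumerate}[\upshape(1)]
\item Every element of $F_E^\Gamma$ is comparable.
\item The graph $E$ has the following three properties.
\begin{enumerate}[\upshape(a)]
\item There are no sinks.
\item Every infinite emitter emits infinitely many edges which lie on cycles.
\item If no vertex of an infinite path $e_1e_2\ldots$ is on a cycle, then there are $t\geq1$, a path $p$ from $\so(e_1)$ to $\ra(e_t)$, and a cycle $c$ through a vertex of $p$ such that $|p|\equiv t\pmod{|c|}$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (a) and (b) together say that every generator $g$ with $\so(g)$ singular is on a cycle.

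Assume (1), and suppose that such a generator $g$ is not on a cycle. The only $g$-path with range $\so(g)$ is then trivial and transient, so $L_g(\so(g),0)=0$. By \eqref{bal} and Lemma \ref{limit}(3), the balance of $g$ at $(\so(g),0)$ is $-1$. This contradicts Theorem \ref{main}, so (a) and (b) hold.

For a path as in (c), apply \eqref{dom} to $v=\so(e_1)$. Take $t\geq\max\{t_0,1\}$ and a large $v$-closed $X$ containing $e_1,\ldots,e_t$. Then $L_v(\ra(e_t),t)\geq N_v^X(\ra(e_t),t)\geq1$, and Lemma \ref{cycles}(1) provides $p$ and $c$.

Assume (2). It is enough to show that every generator is comparable. A generator on a cycle has no transient paths. It therefore has no deficits by Lemma \ref{deficits}(1), and it is comparable. The remaining generators are the regular vertices $v$ which are not on cycles.

No transient $v$-path has its range on a cycle, and all singular vertices are on cycles. By Lemma \ref{deficits}(1), there is no earliest singular deficit of $v$, so there is none at all. By the same lemma, no deficit of $v$ has its vertex on a cycle.

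Suppose that $v$ has infinitely many deficits. By Lemma \ref{deficits}(2), there is an infinite path $e_1e_2\ldots$ from $v$ such that each $(\ra(e_t),t)$ is a deficit. Apply (c) to this path to get $t$, $p$ and $c$. Then apply it to $e_{t+1}e_{t+2}\ldots$ to get $t'>t$, a path $p'$ from $\ra(e_t)$ to $\ra(e_{t'})$, and a cycle $c'$ through a vertex of $p'$ with $|p'|\equiv t'-t\pmod{|c'|}$.

The cycles $c$ and $c'$ are different, since otherwise $\ra(e_t)$ would be on a cycle. The $v$-path $pp'$ meets both, and $|pp'|\equiv t'$ modulo $\gcd(|c|,|c'|)$. By Lemma \ref{cycles}(2) and \eqref{BX}, $B_X(\ra(e_{t'}),t')=\infty$ for all large $X$. This contradicts Lemma \ref{approx}. So $v$ has finitely many deficits, and it is comparable by Theorem \ref{main}.
\end{proof}

If $E^0$ is finite, condition (c) holds vacuously.

Condition (5) of \cite[Theorem 4.21]{HV} is stated there to be equivalent to our condition (1). It has three parts. First, every vertex connects to a cycle and is not a sink. Second, every infinite emitter is on a cycle. Third, every regular vertex can be taken by the defining moves to an element all of whose generators are on cycles (this part is expressed by paths in \cite{HV}). The first two examples below show that both implications fail. The third shows that the congruence in (c) cannot be dropped.

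\begin{example}\label{counter}
\begin{enumerate}
\item Let $v$ emit one loop $e$ and infinitely many edges to $w$, and let $w$ emit one loop only. Both vertices are on cycles, so the condition of \cite{HV} holds. But (b) fails, and $q^v_{\{e\}}$ is not comparable.

\item Let $E$ be the graph below.
\medskip
\[\xymatrix{
&\bullet^{u_1}\ar@(ul,ur)\ar[dr]&&\bullet^{u_2}\ar@(ul,ur)\ar[dr]&&\\
\bullet_{w_1}\ar[ur]\ar[rr]&&\bullet_{w_2}\ar[ur]\ar[rr]&&\bullet_{w_3}\ar@{.>}[r]&}\]
We have $w_i\sim xu_i+xw_{i+1}\sim u_i$, so every generator, and hence every element, has exponent $1$. A move applied to $x^mw_i$ produces $x^{m+1}w_{i+1}$. So every element obtained from $w_1$ by moves involves some $w_j$, which is not on a cycle. Thus, the condition of \cite{HV} fails, although $E$ is row-finite.

\item For $i\geq1$, join $w_i$ to $w_{i+1}$ by an edge and by a detour of length $2^i+1$. Attach a cycle of length $2^{i+1}$ at an interior vertex of this detour. If $p$ is a path from $w_1$ to $w_{t+1}$ and the first detour it uses has index $i$, then $|p|-t\equiv2^i\pmod{2^{i+1}}$. Every cycle through a vertex of $p$ has length divisible by $2^{i+1}$. So (c) fails for the path through $w_1,w_2,\ldots$, and $w_1$ is not comparable.
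\end{enumerate}
\end{example}

\section{The complexity of comparability}\label{sec_complexity}

In this section, $E$ has $\nu<\infty$ vertices. It is given by its adjacency matrix $A$, which has entries in $\Nbar$, so infinite emitters are allowed. An element $a\neq0$ is given as a list of monomials with multiplicities. An improper vertex $q^v_Z$ is specified by $v$ and by the number of edges of $Z$ with each range. All integers, including the degrees, are written in binary.

\subsection{A polynomial-time test}

\begin{theorem}\label{poly}
There is a polynomial-time algorithm which, given $E$ and $a$, decides whether $a$ is comparable. If it is, the algorithm also returns $d(a)$ and an exponent of $a$.
\end{theorem}
\begin{proof}
Let $a=\sum_{i=1}^kx^{m_i}g_i$ and $\tau=m_a^--1$. Let $\Delta$ be one more than the sum of the finite entries of $A$, and let $W$ be the set of integers $t$ with $m_i\leq t\leq m_i+\nu$ for some $i$. Put
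\[K=k(\Delta+1)^{|W|+3\nu}\qquad\text{and}\qquad n=(m_a^+-\tau+\nu+\nu K)\,\nu!.\]
The set $W$ has polynomial size, and $K$ and $n$ have polynomially many digits. All cycle lengths divide $\nu!$, so $L_a$ has period $\nu!$. Transient paths have length less than $\nu$. By \eqref{split},
\begin{equation}\label{increase}
\text{for }t+j\nu!\geq m_a^++\nu,\text{ the numbers }N_a(w,t+j\nu!)\text{ increase with $j$ to }L_a(w,t).
\end{equation}

\smallskip
\noindent{\bf Step 1. The finite values of $L_a$ are less than $K$.}
Let $L_a(w,t)$ be finite, and let $\pi=(i,\alpha\beta)$ be a path which it counts, with entry $h$. By Lemma \ref{cycles}(2), $\pi$ meets no cycle different from $c_h$.

Write $\beta=\gamma\beta'$, where $\gamma$ is the longest prefix consisting of edges of $c_h$. Since $\pi$ is reduced, $|\gamma|\leq|c_h|\leq\nu$. No edge of $\beta'$ has its range on a cycle. Indeed, that cycle would be $c_h$, and then the first edge of $\beta'$ would lie on a second cycle met by $\pi$. So $|\beta'|<\nu$. As $|\alpha|\leq\nu$, we have $|\alpha\beta|<3\nu$.

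No edge of $\pi$ has infinitely many parallel edges. Otherwise, varying that edge in the paths $\varphi^y(\pi)$ would give $N_a(w,t+j\nu!)=\infty$ for large $j$, contrary to \eqref{increase}. Hence, $L_a(w,t)\leq k\sum_{y<3\nu}\Delta^y<K$.

\smallskip
\noindent{\bf Step 2. Computing $L_a$ and $d(a)$.}
Let $\rho$ replace every value which is at least $K$ by $\infty$. On $\Nbar$, this is a semiring homomorphism onto $\{0,\ldots,K-1,\infty\}$ with the rounded operations. So $\rho(A^y)$ can be computed by repeated squaring, in time polynomial in the input size and the number of digits of $y$.

Regard functions on $E^0$ as row vectors. For $t>m_a^+$, we have $N_a(\cdot,t)=\sum_iz_iA^{t-m_i-1}$, where $z_i(w)$ is the number of $g_i$-paths of length one with range $w$. So we can compute the vectors
\[V_j=\rho N_a(\cdot,\tau+j\nu!)\qquad\text{for }j\geq m_a^+-\tau+\nu.\]
They increase to $L_a(\cdot,\tau)$ by \eqref{increase} and Step 1, and $V_{j+1}=\rho(V_jA^{\nu!})$. So the sequence is constant once two consecutive terms agree. It can increase strictly at most $\nu K$ times. Therefore,
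\begin{equation}\label{start}
L_a(\cdot,\tau)=\rho N_a(\cdot,\tau+n).
\end{equation}
Later values are given by $L_a(\cdot,\tau+y)=\rho(L_a(\cdot,\tau)A^y)$.

If $w$ is on a cycle of length $\ell$, then $L_a(w,t)\leq L_a(w,t+\ell)$ by Lemma \ref{limit}(3). Equality holds since $\ell$ divides the period $\nu!$. So the least period of $L_a(w,\cdot)$ can be found from $\ell\leq\nu$ consecutive values. The vertices which are not on cycles span a finite acyclic graph. By induction along it and Lemma \ref{limit}(3), a common period for the vertices on cycles is a period for all vertices. So the least period of $L_a$ is the least common multiple of the periods just found.

\smallskip
\noindent{\bf Step 3. Bounding the deficits.}
Let $B$ be the balance of $a$. Let $t^*$ be the time of the first singular deficit, with $t^*=\infty$ if there is none. In Steps 3 and 4, we consider only the times from $\tau$ to $t^*$.

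By Lemma \ref{deficits}(1), a deficit at time $t$ satisfies $m_i\leq t<m_i+\nu$ for some $i$. By Theorem \ref{main}, $a$ is thus comparable if and only if $t^*=\infty$. Moreover, $t^*\in W$ if $t^*$ is finite. If $t>\tau$ and $t\notin W$, then $a(\cdot,t)=0$ and there is no deficit at time $t-1$. So \eqref{bal} reduces to multiplying a nonnegative vector by $A$.

For $t>\tau$, let $D(w,t)$ be the sum of the absolute values of the negative terms on the right side of \eqref{bal}. Put $D_t=\sum_wD(w,t)$ and $D_\tau=0$. We have $B(w,t)\geq-D(w,t)$, and a regular vertex emits at most $\Delta$ edges. So $D_t\leq k+\Delta D_{t-1}$, and $D_t=0$ for $t\notin W$. At the $j$-th element of $W$, it follows that $D_t\leq k(\Delta+1)^{j-1}$. Hence, $\sum_tD_t<K$.

\smallskip
\noindent{\bf Step 4. Large values can be changed.}
Let $B'$ be obtained by running the recursion for $B$ with one freedom: at each time, including $\tau$, any value which is at least $K$ may be replaced by any other such value in $\Nbar$. We claim that $B'$ has the same deficits as $B$, with the same values.

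Call $(w,t)$ \emph{rich} if there are a pair $(u,s)$ with $s\leq t$ and $B(u,s)\geq K$, and a path of length $t-s$ from $u$ to $w$. We show by induction on $t$ that every such $B'$, including $B$ itself, agrees with $B$ at the pairs which are not rich and is nonnegative at the rich pairs. This implies the claim.

If $(w,t)$ is not rich, neither is any $(\so(e),t-1)$ with $\ra(e)=w$. So the computed value is $B(w,t)<K$, and it is not replaced.

If $(w,t)$ is rich, choose $(u,s)$ with $s$ least. Then $s=\tau$ or no $(\so(e),s-1)$ with $\ra(e)=u$ is rich. So the value computed at $(u,s)$ is $B(u,s)$, and $B'(u,s)\geq K$. By the induction hypothesis, the negative terms in the recursions for $B'$ and $B$ agree up to time $t$. Follow the path from $u$ to $w$. At the step which arrives at time $t'$, the value of $B'$ either drops by at most $D_{t'}$ or is reset to a value which is at least $K$. So $B'(w,t)\geq K-\sum_{t'}D_{t'}>0$.

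\smallskip
\noindent{\bf Step 5. The algorithm.}
Start from \eqref{start}. At each time in $W$, apply \eqref{bal} and then $\rho$. Cross each gap of $W$ at once, by a rounded multiplication with a rounded power of $A$. Reject at the first negative value at a singular vertex, and accept if there is none up to time $\max W$. The answer is correct by Steps 3 and 4. There are polynomially many operations, on integers of polynomial length.

If $a$ is accepted, then $n$ is an exponent. Indeed, by \eqref{start}, the balance of $a$ with the supply $N_a(\cdot,\tau+n)$ at time $\tau$ is one of the functions $B'$ of Step 4. So this supply covers $a$. Let $\kappa$ be given by Lemma \ref{covering}. Then $\kappa\leq N_a^X(\cdot,\tau+n)$ for some finite $X\supseteq Z(a)$, and Lemma \ref{counting}(1) gives $x^na\precsim\sum_w\kappa(w)x^{\tau+n}w\precsim a$.
\end{proof}

\subsection{Prescribed exponents}
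The last result shows that, unless P${}={}$NP, no polynomial-time algorithm can return the least exponent.

\begin{theorem}\label{hard}
Deciding whether $xa\precsim a$ is coNP-hard, even for finite graphs and comparable elements $a$.
\end{theorem}
\begin{proof}
We reduce from unsatisfiability of formulas in 3-conjunctive normal form. Attach the first primes to the variables, and let $Q$ be the product of these primes. As in \cite{SM}, an integer $i$ encodes the assignment in which a variable is true exactly when its prime divides $i$. Each assignment is encoded by some $i$ with $0\leq i<Q$.

A clause is false on a union of residue classes modulo a product of at most three of the primes. So we obtain in polynomial time polynomially bounded integers $0\leq r_j<n_j$, for $j=1,\ldots,s$, such that the formula is unsatisfiable if and only if
\begin{equation}\label{cover}
\text{each $i$ with $0\leq i<Q$ satisfies $i\equiv r_j\pmod{n_j}$ for some $j\in\{1,\ldots,s\}$.}
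\end{equation}

Put $n_0=1$ and $r_0=Q$. Let $E$ consist of a sink $z$ and, for each $j=0,\ldots,s$, the following separate piece: a cycle of length $2n_j$ through a vertex $y_j$, an edge from $y_j$ to $z$, and a vertex $u_j$ which emits a loop and an edge to $y_j$. Let
\[a=x^{-2}y_0+\sum_{j=0}^sx^{2r_j-2}u_j.\]
The generators in $a$ are on cycles, so $a$ is comparable. We have $[u_j]-x[u_j]=x[y_j]$. Iterating $[y_0]=x^2[y_0]+x[z]$ gives $x^{-1}[y_0]=x^{2Q-1}[y_0]+\sum_{i=0}^{Q-1}x^{2i}[z]$. Hence, $[a]-x[a]=[b]-[c]$ for
\[b=x^{-2}y_0+\sum_{j=1}^sx^{2r_j-1}y_j\qquad\text{and}\qquad c=\sum_{i=0}^{Q-1}x^{2i}z.\]
By parts (2) and (3) of Lemma \ref{counting} with $X=E^1$, $c\precsim b$ if and only if $N_b(z,2i)\geq1$ for $0\leq i<Q$. The paths from $x^{-2}y_0$ reach $z$ at odd times. Those from $x^{2r_j-1}y_j$ reach it at the times $2(r_j+n_jl)$, $l\geq0$. So $xa\precsim a$ is equivalent to \eqref{cover}.
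\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J. Almeida, \emph{Finite Semigroups and Universal Algebra}, World Scientific, 1994.

\bibitem{AG} P. Ara, K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. {\bf 669} (2012), 165--224.

\bibitem{AHLS} P. Ara, R. Hazrat, H. Li, A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory {\bf 12} (2018), 131--172.

\bibitem{AMP} P. Ara, M. A. Moreno, E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory {\bf 10} (2007), 157--178.

\bibitem{BD} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{CGH} L. G. Cordeiro, D. Gon\c calves, R. Hazrat, \emph{The talented monoid of a directed graph with applications to graph algebras}, arXiv:2003.09911.

\bibitem{H} R. Hazrat, \emph{The graded Grothendieck group and the classification of Leavitt path algebras}, Math. Ann. {\bf 355} (2013), 273--325.

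\bibitem{HL} R. Hazrat, H. Li, \emph{The talented monoid of a Leavitt path algebra}, J. Algebra {\bf 547} (2020), 430--455.

\bibitem{HLM} R. Hazrat, H. Li, P. Mukherjee, \emph{Some more talents of the talented monoid of a higher-rank graph}, arXiv:2608.12798.

\bibitem{HV} R. Hazrat, L. Va\v s, \emph{Comparability in the graph monoid}, New York J. Math. {\bf 26} (2020), 1375--1421; arXiv:2005.14235.

\bibitem{SM} L. J. Stockmeyer, A. R. Meyer, \emph{Word problems requiring exponential time}, Proc. 5th ACM Symposium on Theory of Computing (1973), 1--9.

\bibitem{WS} A. Weber, H. Seidl, \emph{On the degree of ambiguity of finite automata}, Theoret. Comput. Sci. {\bf 88} (1991), 325--349.

\end{thebibliography}

\end{document}
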